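# A short proof of classical solvability for the path-dependent semilinear master equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang proved that the semilinear master equation on path space has a unique classical solution, given by a mean-field backward SDE (BSDE). We give a short proof under slightly weaker hypotheses. We treat the law of the whole path of the population as a static parameter. The derivative with respect to this law is then the Neumann series of one deterministic Volterra equation, and no mean-field BSDE has to be differentiated. The master equation follows by taking the mean and the variance of one identity.

## 1. The theorem

### Notation

Let $\mathbb D$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$, with the supremum norm and the σ-field generated by the evaluations. Let $\mathcal P$ be the set of laws $\mu$ on $\mathbb D$ with $\|\mu\|^2:=\int\|x\|^2\mu(dx)<\infty$. We write $W$ for the quadratic Wasserstein distance on $\mathcal P$ and on $\mathcal P_2(\mathbb R)$. Stopped paths and laws are written $\omega_{\wedge t}$ and $\mu_{\wedge t}$, and $1_\tau:=1_{[\tau,T]}$. Laws are represented by random variables on an auxiliary space with expectation $\tilde E$, and $\eta\sim\mu$ means $\mathcal L(\eta)=\mu$.

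The derivatives are those of Tang and Zhang [TZ].

* $\nabla_\tau g(\omega)$ and $\nabla^2_\tau g(\omega)$ are the gradient and Hessian of $a\mapsto g(\omega+a1_\tau)$ at $a=0\in\mathbb R^d$.
* $D_\tau g(\mu;x)$ is a measurable function of $x\in\mathbb D$ such that, for $\eta\sim\mu$,
$$g(\mathcal L(\eta+\xi1_\tau))=g(\mu)+\tilde E[D_\tau g(\mu;\eta)\cdot\xi]+o(\|\xi\|_{L^2}).$$
Applying $\nabla_\tau$ in the variable $x$ gives $\nabla^x_\tau D_\tau g$.
* $\partial_\nu g(\nu;\tilde y)$ is the Lions derivative on $\mathcal P_2(\mathbb R)$.
* $\partial_tv(t,\omega,\mu)$ is the right derivative of $s\mapsto v(s,\omega_{\wedge t},\mu_{\wedge t})$ at $s=t$, extended to $t=T$ by continuity.

One may allow all $\xi\in L^2$ or, as in [TZ], only those known at time $\tau$. The proof is the same under either convention.

A function is *non-anticipative* if at time $t$ it depends on $\omega,\mu,x$ only through their stopped versions. For such functions and their derivatives, continuity refers to the pseudometric
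$$|\tau-\tau'|+|t-t'|+\|\omega_{\wedge t}-\omega'_{\wedge t'}\|+W(\mu_{\wedge t},\mu'_{\wedge t'})+\|x_{\wedge t}-x'_{\wedge t'}\|$$
on $\{\tau\le t\}$, with the usual distances for any other variables.

Let $\mathscr C$ be the class of functions $v(t,\omega,\mu)$ for which
$$v,\quad \partial_tv,\quad \nabla_tv,\quad \nabla_t^2v,\quad D_tv,\quad \nabla^x_tD_tv$$
exist, are non-anticipative and continuous, and are bounded by $C_R(1+\|\omega\|+\|x\|)^k$ on each set $\{\|\mu\|\le R\}$, for some $k\ge1$. This is the class $\mathscr C_p^{1,2,1,1}$ of [TZ]. Put
$$\mathcal A_\tau v=\tfrac12\operatorname{tr}\nabla_\tau^2v+\tfrac12\int\operatorname{tr}\nabla^x_\tau D_\tau v(t,\omega,\mu;x)\,\mu(dx).$$
The master equation is
$$\partial_tu+\mathcal A_tu+f\big(t,\omega,u,\nabla_tu,\mu,\mathcal L(u(t,\eta,\mu))\big)=0,\qquad u(T,\omega,\mu)=\Phi(\omega,\mu),\tag{1}$$
where $\eta\sim\mu$. A *classical solution* is an element of $\mathscr C$ that satisfies (1) whenever $\omega$ is continuous and $\mu$ is carried by continuous paths. Uniqueness refers to the values at those arguments.

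### Hypothesis and statement

We regard $\Phi$ as a function at time $r=T$ that does not depend on $(y,z,\nu)$.

**Hypothesis (H).** The function $f(r,\omega,y,z,\mu,\nu)$ is non-anticipative. For some constant $L$, for $g\in\{f,\Phi\}$ and for all $\tau\le r$:

1. $g,\nabla_\tau g,\partial_yg,\partial_zg,D_\tau g,\partial_\nu g$ exist and are $L$-Lipschitz in all variables other than $(\tau,r)$, and $|\partial_\nu g|\le L$.
2. The map $(a,y,z)\mapsto g(r,\omega+a1_\tau,y,z,\mu,\nu)$ is $C^2$, and $\nabla^x_\tau D_\tau g$ and $\partial_{\tilde y}\partial_\nu g$ exist.
3. $g$ and all these derivatives are continuous.

By item 1, the second derivatives are bounded.

Assumption (A2) of [TZ] says that the data have extensions to càdlàg paths that satisfy (H), together with Lipschitz conditions on second derivatives. There the mixed derivatives in $(a,y,z)$ are taken in one order only, and Schwarz's theorem gives the $C^2$ property.

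As in [TZ], the data and their derivatives are understood to be measurable in the path variables, which is needed for (2) below to make sense. Measurability passes to everything we construct, since we use only Picard iteration, integration and limits. It holds jointly with $t$, because a continuous non-anticipative function is right-continuous in $t$.

Let $B$ be a $d$-dimensional Brownian motion, and let $\eta\sim\mu$ be independent of $B-B_{\wedge t}$. Set
$$X^{t,\omega}=\omega_{\wedge t}+B-B_{\wedge t},\qquad \mu^t=\mathcal L(X^{t,\eta}).$$
Tang and Zhang consider the following BSDE on $[t,T]$, first for $\chi=\eta$ and then for $\chi=\omega$:
$$Y^\chi_s=\Phi(X^{t,\chi},\mu^t)+\int_s^Tf\big(r,X^{t,\chi},Y_r^\chi,Z_r^\chi,\mu^t,\mathcal L(Y_r^\eta)\big)dr-\int_s^TZ_r^\chi\,dB_r.\tag{2}$$

**Theorem.** *Assume (H). Then $u(t,\omega,\mu)=Y_t^\omega$ is the unique classical solution of (1), and it satisfies (1) on all of $[0,T]\times\mathbb D\times\mathcal P$. For $\tau\le t$, the derivatives $\nabla_\tau u$, $\nabla_\tau^2u$, $\nabla^x_\tau D_\tau u$ and $D_\tau u$ exist and are continuous. The first three are bounded, and $|D_\tau u|\le C(1+\|x\|+\|\mu\|)$.*

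### Previous work and what is new

Without the law variable, classical solutions are due to Pardoux and Peng [PP] in the Markovian case, and to Peng and Wang [PW] in the path-dependent case. Markovian mean-field equations were solved in [BLPR], [CCD] and [Li]. Calculus for laws on path space was developed by Wu and Zhang [WZ].

Under (A2), the theorem above is the main theorem of [TZ], Theorem 3.8, together with their uniqueness Theorem 3.7 and regularity Proposition 3.3 (arXiv numbering). I know of no other proof. Their proof constructs the derivatives in the law through six pairs of linear BSDEs, one member of each pair being of mean-field type. It establishes Gâteaux differentiability, a kernel representation and Fréchet differentiability in turn. It relies on the theory of [PW] to identify $Z$ with $\nabla_tu$.

The contribution here is a simpler proof, based on three changes.

1. **The law is a static parameter.** We write $u(t,\omega,\mu)=w(t,\omega,\mu^t)$, where $w$ is built from ordinary BSDEs with deterministic initial paths (§3).
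2. **One series gives the derivative in the law.** A single Taylor expansion gives Fréchet differentiability and the formula $D_\tau w=\sum_nK^nA$. The operator $K$ does not act on $x$, so the mixed derivative is obtained term by term (§5). This replaces all six pairs of BSDEs.
3. **One identity gives the equation.** Its variance identifies $Z$, and its mean gives (1) (§7). This replaces the appeal to [PW].

The proof needs no Lipschitz condition on second derivatives and uses no result of [TZ].

Several ideas are borrowed. Section 4 is the classical argument of [PP]. Estimating a remainder against a linearised equation is standard for master equations [CDLL], and Neumann series solve linear mean-field BSDEs in [AHØ]. The discretisation in §6 follows [D, CF]. Applying Itô's formula with the time argument frozen is an idea of [TZ].

The paper [TZ] also states a separate result for variable coefficients, Theorem 3.15. That statement is false under its hypotheses, as §8 shows.

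## 2. Standard tools

To treat $f$ and $\Phi$ together, let $\lambda=dr+\delta_T$ on $[0,T]$, and put
$$F(r,\cdot)=f(r,\cdot)\quad(r<T),\qquad F(T,\cdot)=\Phi.$$
Write $q=(y,z)$ and $U=(Y,Z)$, with the convention $Z_T=0$. For $p\ge2$ let
$$\|U\|_p=\Big\|\sup_r|Y_r|+\Big(\int_0^T|Z_r|^2dr\Big)^{1/2}\Big\|_{L^p},\qquad [g]_p=\Big\|\int|g_r|\,\lambda(dr)\Big\|_{L^p}.$$

A *driver* is a progressively measurable $G(r,q)$ that is $L$-Lipschitz in $q$, does not depend on $q$ at $r=T$, and has $[G(\cdot,0)]_p<\infty$. We use two classical facts about the ordinary BSDE
$$Y_s+\int_s^TZ_r\,dB_r=\int_{[s,T]}G(r,U_r)\,\lambda(dr).$$

**Well-posedness** [BDHPS, Proposition 3.2 and Theorem 4.2]. There is a unique solution with $\|U\|_p<\infty$. The solutions for two drivers satisfy
$$\|U'-U\|_p\le C_p\,[G'(\cdot,U)-G(\cdot,U)]_p,\tag{3}$$
where $C_p$ depends only on $p,L,T$. The same estimate holds on each interval $[t,T]$, and after adding an independent initial σ-field to the filtration.

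**Linear equations** [EPQ, Proposition 2.2]. Let $\Lambda_bg$ be the solution for the driver $g_r+b_r\cdot q$, where $b=(b^y,b^z)$ is bounded and $b_T=0$. Its first component satisfies
$$EY_t=E\int_{[t,T]}\Gamma_rg_r\,\lambda(dr),\qquad d\Gamma_r=\Gamma_r(b^y_r\,dr+b_r^z\,dB_r),\quad\Gamma_t=1.\tag{4}$$

We say that processes converge *boundedly* if they are uniformly bounded and converge in $P\otimes\lambda$-measure.

**Lemma 1.** *If $b^n\to b$ boundedly and $[g^n-g]_p\to0$, then $\|\Lambda_{b^n}g^n-\Lambda_bg\|_p\to0$. The condition on $g^n$ holds for boundedly convergent sequences. It also holds for their products with one or two components of sequences converging in $\|\cdot\|_{2p}$.*

*Proof.* The difference equals $\Lambda_{b^n}\big(g^n-g+(b^n-b)\cdot\Lambda_bg\big)$. Apply (3) and dominated convergence. The other assertions follow from dominated convergence and the bound $[\,|U||U'|\,]_p\le C\|U\|_{2p}\|U'\|_{2p}$. ∎

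We also use *coupling*: if $W(m_n,m)\to0$, there are $\eta_n\sim m_n$ and $\eta\sim m$ on one space with $\tilde E\|\eta_n-\eta\|^2\to0$. This follows by gluing nearly optimal couplings, since $\mathbb D$ is a standard Borel space.

## 3. The law as a parameter

Fix any $m\in\mathcal P$ and a bounded right-continuous curve $\nu:[0,T]\to\mathcal P_2(\mathbb R)$. Solve on $[0,T]$ the BSDE with driver
$$F(r,X^{t,\omega},q,m,\nu_r),\tag{5}$$
and set $w^\nu(t,\omega,m)=Y_t$. This value is deterministic, because the driver depends only on the increments of $B$ after $t$.

**Lemma 2.** *There is a unique such curve $\nu=\nu^m$ satisfying $\nu_r=\mathcal L(w^\nu(r,\eta,m))$ for all $r$, where $\eta\sim m$. For this curve, write $w=w^{\nu^m}$ and let $U^{t,\omega,m}$ be the solution for (5). Then $\sup_rW(\nu^m_r,\nu^{m'}_r)\le CW(m,m')$, and*
$$\|U^{t,\omega,m}-U^{t',\omega',m'}\|_p\le C_p\big(|t-t'|^{1/2}+\|\omega_{\wedge t}-\omega'_{\wedge t'}\|+W(m,m')\big),\tag{6}$$
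$$Y_s^{t,\omega,m}=w(s,X^{t,\omega},m)\qquad(s\ge t).\tag{7}$$

*Proof.* For fixed $(m,\nu)$, estimate (3) gives (6) with $m'=m$. Since $Y$ has continuous paths, $w^\nu$ is continuous in $(t,\omega)$. It also has linear growth. Hence $(\Psi\nu)_r=\mathcal L(w^\nu(r,\eta,m))$ is again a bounded right-continuous curve. Estimate (3) on $[t,T]$ gives
$$|w^\nu(t,\omega,m)-w^{\nu'}(t,\omega',m')|\le C\Big(\|\omega-\omega'\|+W(m,m')+\int_t^TW(\nu_r,\nu'_r)\,dr\Big).$$
Thus $\Psi^n$ is $(CT)^n/n!$-Lipschitz for the uniform distance, and $\Psi$ has a unique fixed point.

Evaluating the same inequality along couplings of $m$ and $m'$ gives
$$W(\nu^m_t,\nu_t^{m'})\le CW(m,m')+C\int_t^TW(\nu^m_r,\nu^{m'}_r)\,dr.$$
Gronwall's lemma gives the bound on the curves, and (3) then gives (6).

For (7), note that $X^{t,\omega}=X^{s,\chi}$ with $\chi=X^{t,\omega}_{\wedge s}$. If a path $\chi'$ is known at time $s$ and takes finitely many values, pasting solutions shows that the BSDE along $X^{s,\chi'}$ has the value $w(s,\chi',m)$ at time $s$. Our $\chi$ takes values in a separable set, so it is an $L^2$ limit of such paths. Estimate (3) passes the identity to the limit. ∎

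In §§3–5, $m$ and $x$ are **not** stopped. Continuity in these variables refers to $W(m,m')$ and $\|x-x'\|$. By (6), $w$ is continuous, and it is Lipschitz in $(\omega,m)$ uniformly in $t$. Write
$$\Theta_r=(r,X^{t,\omega},U_r^{t,\omega,m},m,\nu_r^m),$$
and set all $\tau$-derivatives equal to zero at times $r<\tau$. Lemma 2 and (H) give the following fact.

> **(C)** When the parameters $(\tau,t,\omega,m,x)$ converge, so does $\Theta$, in $P\otimes\lambda$-measure. So does each derivative of $F$ listed in (H), evaluated at $\Theta$.

The cutoff at $r=\tau$ is harmless. This time is $\lambda$-null if $\tau<T$, and no cutoff ever occurs at the atom $r=T$.

## 4. Derivatives in the path

**Lemma 3.** *For $\tau\le t$, the derivatives $\nabla_\tau w$ and $\nabla^2_\tau w$ exist and are bounded and continuous.*

*Proof.* The process $U(a)=U^{t,\omega+a1_\tau,m}$ has driver
$$G(r,a,q)=F(r,X^{t,\omega}+a1_\tau,q,m,\nu^m_r).$$
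This is $C^2$ in $(a,q)$, with bounded gradient and bounded Hessian $G''$. Let $\delta_i$ be the difference quotient from $a$ to $a+he_i$. A bar denotes the average over the segment from $(a,U(a))$ to $(a+he_i,U(a+he_i))$. By (6), these averages converge boundedly as $h\to0$.

Subtracting the two equations and applying Lemma 1 gives
$$\delta_iU=\Lambda_{\overline{G_q}}\,\overline{G_{a_i}}\ \longrightarrow\ U_i:=\Lambda_{G_q}G_{a_i}.$$
The same step, applied to the equation for $U_j$, gives
$$\delta_iU_j=\Lambda_{G_q^h}\,\overline{G''}\big[(e_i,\delta_iU),(e_j,U_j)\big]\ \longrightarrow\ U_{ij}:=\Lambda_{G_q}G''\big[(e_i,U_i),(e_j,U_j)\big].$$
Here $G_q^h$ is $G_q$ at the far end of the segment. Both limits hold in every norm $\|\cdot\|_p$.

By (3), the norms of $U_i$, and then of $U_{ij}$, are bounded uniformly in the parameters. By (C) and Lemma 1, first $U_i$ and then $U_{ij}$ depend continuously on $(\tau,t,\omega,m)$. Their first components at time $t$ are the required derivatives. ∎

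## 5. The derivative in the law

**Lemma 4.** *For $\tau\le t$, the derivatives $D_\tau w(t,\omega,m;x)$ and $\nabla^x_\tau D_\tau w(t,\omega,m;x)$ exist and are continuous. The first is bounded by $C(1+\|x\|+\|m\|)$, and the second by $C$.*

*Proof.* We suppress $\tau$ and $m$ from the notation where possible.

**Step 1: the candidate.** Let $\ell_{t,\omega}(g)$ be the linear functional (4) for $b=F_q(\Theta)$. By (3), $|\ell_{t,\omega}(g)|\le C[g1_{[t,T]}]_2$. Put
$$\kappa_r(x)=\partial_\nu F(\Theta_r;w(r,x,m)).$$
This process is bounded and vanishes at $r=T$. For $t\ge\tau$ and bounded measurable $\phi$ on $[\tau,T]\times\mathbb D$, define
$$A(t,\omega;x)=\ell_{t,\omega}\Big(r\mapsto D_\tau F(\Theta_r;x)+\kappa_r(x)\nabla_\tau w(r,x,m)\Big),$$
$$K\phi(t,\omega)=\ell_{t,\omega}\Big(r\mapsto\int\kappa_r(x')\,\phi(r,x')\,m(dx')\Big).$$
Then $|K\phi(t,\omega)|\le C\int_t^T\!\int|\phi(r,x')|\,m(dx')\,dr$. By induction,
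$$\|K^n\phi\|_\infty\le\frac{(CT)^n}{n!}\|\phi\|_\infty.\tag{8}$$
So $I-K$ has the bounded inverse $\sum_nK^n$.

Since $F$ is Lipschitz in $m$, taking $\xi$ constant in the definition of $D_\tau$ gives $|\int D_\tau F(\Theta_r;x')\,m(dx')|\le L$. Since $D_\tau F$ is Lipschitz in $x$, it follows that $|D_\tau F(\Theta_r;x)|\le L(1+\|x\|+\|m\|)$. Therefore both $A$ and
$$V(\cdot\,;x):=\sum_{n\ge0}K^nA(\cdot\,;x)\tag{9}$$
are bounded by $C(1+\|x\|+\|m\|)$.

**Step 2: $V=D_\tau w$.** Let $\eta\sim m$, $m'=\mathcal L(\eta+\xi1_\tau)$ and $\varepsilon=\|\xi\|_{L^2}$. Primes on $U$ and $\Theta$ refer to $m'$. Put
$$\Delta(t,\omega)=w(t,\omega,m')-w(t,\omega,m),\qquad \zeta_r=w(r,\eta,m),\qquad\zeta'_r=w(r,\eta+\xi1_\tau,m').$$
By Lemma 2, $\zeta_r\sim\nu_r^m$ and $\zeta'_r\sim\nu_r^{m'}$, and
$$\|\Delta\|_\infty+\|\zeta'_r-\zeta_r\|_{L^2}+\|U'-U\|_4\le C\varepsilon.$$

For $r\ge\tau$, Lemma 3 gives
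$$\zeta'_r-\zeta_r=\nabla_\tau w(r,\eta,m)\cdot\xi+\Delta(r,\eta)+\rho_r,\tag{10}$$
where
$$|\rho_r|\le C|\xi|^2+|\nabla_\tau w(r,\eta,m')-\nabla_\tau w(r,\eta,m)|\,|\xi|.$$
By Cauchy–Schwarz and bounded convergence, $\int_\tau^T\tilde E|\rho_r|\,dr=o(\varepsilon)$.

Next, $U'-U=\Lambda_{F_q(\Theta)}g$ with
$$g_r=F(\Theta'_r)-F(\Theta_r)-F_q(\Theta_r)\cdot(U'_r-U_r).$$
Hence $\Delta(t,\omega)=\ell_{t,\omega}(g)$. Expand $F$ along the segments from $U_r$ to $U'_r$, from $\eta$ to $\eta+\xi1_\tau$, and from $\zeta_r$ to $\zeta'_r$. Its first derivatives are Lipschitz, so
$$g_r=\tilde E\big[D_\tau F(\Theta_r;\eta)\cdot\xi+\kappa_r(\eta)(\zeta'_r-\zeta_r)\big]+O\big(|U'_r-U_r|^2+\varepsilon^2\big).$$

Insert (10) and apply $\ell_{t,\omega}$. The last term contributes at most $C(\|U'-U\|_4^2+\varepsilon^2)\le C\varepsilon^2$. The term containing $\rho$ contributes $o(\varepsilon)$, since $\kappa$ is bounded and vanishes at $T$. By (4) and Fubini's theorem,
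$$\Delta=\tilde E[A(\cdot\,;\eta)\cdot\xi]+K\Delta+o(\varepsilon)\qquad\text{uniformly on }[\tau,T]\times\mathbb D.$$
Applying $(I-K)^{-1}$ and Fubini's theorem again gives $\Delta=\tilde E[V(\cdot\,;\eta)\cdot\xi]+o(\varepsilon)$. Thus $V=D_\tau w$.

**Step 3: regularity.** Neither $\ell$ nor $K$ depends on $x$. By dominated convergence and (8), $\nabla^x_\tau V=\sum_nK^n\nabla_\tau^xA$, where
$$\nabla^x_\tau A=\ell_{t,\omega}\Big(r\mapsto\nabla^x_\tau D_\tau F(\Theta_r;x)+\partial_{\tilde y}\partial_\nu F(\Theta_r;w)\,\nabla_\tau w\otimes\nabla_\tau w+\kappa_r(x)\nabla_\tau^2w\Big).$$
Here $w$ and its derivatives are evaluated at $(r,x,m)$. The integrand is bounded, so $\nabla^x_\tau V$ is bounded.

Now let $(\tau,t,\omega,m,x)$ converge. By (C) and Lemma 1, $\ell_{t,\omega}(g)$ converges whenever $g$ converges boundedly. By (C) and Lemma 3, this applies to the integrands of $A$ and $\nabla_\tau^xA$, so these two functions are continuous.

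It also applies to the integrand $\tilde E[\kappa_r(\eta)\phi(r,\eta)]1_{r\ge\tau}$ of $K\phi$, by coupling, provided that $\phi$ is continuous in all the parameters and bounded by $C(1+\|x\|+\|m\|)$. By induction, every term of both series is continuous. By (8), the series converge locally uniformly. ∎

## 6. Itô's formula

**Lemma 5.** *Let $v\in\mathscr C$ have growth exponent $k$. Let $\chi$ be a random path independent of $B-B_{\wedge t}$, and assume that $\chi$ and $\mu$ have finite moments of order $2k$. With $X=X^{t,\chi}$, $m=\mu^t$ and $s\ge t$,*
$$v(s,X,m)-v(t,X,m)=\int_t^s(\partial_tv+\mathcal A_rv)(r,X,m)\,dr+\int_t^s\nabla_rv(r,X,m)\,dB_r.$$

*Proof.* Take a partition $t=t_0<\dots<t_n=s$. Postpone each Brownian increment to the next grid point by setting
$$X^{[r]}=\chi_{\wedge t}+\sum_j(B_{r\wedge t_{j+1}}-B_{r\wedge t_j})1_{t_{j+1}}.$$
On the auxiliary space, build $\tilde X\sim m$ and $\tilde X^{[r]}$ in the same way, from $\eta\sim\mu$ and an independent Brownian motion $\tilde B$. Let $m^{[r]}=\mathcal L(\tilde X^{[r]})$. On a grid interval $[\sigma,\tau]$, we change one argument of $v$ at a time.

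*Time.* A continuous function with a continuous right derivative is $C^1$. So moving the time from $\sigma$ to $\tau$ adds
$$\int_\sigma^\tau\partial_tv(r,X^{[\sigma]},m^{[\sigma]})\,dr.$$

*Path.* The function $a\mapsto v(\tau,X^{[\sigma]}+a1_\tau,m^{[\sigma]})$ is $C^2$ and known at time $\sigma$. By the ordinary Itô formula, replacing $X^{[\sigma]}$ by $X^{[\tau]}$ adds
$$\int_\sigma^\tau\nabla_\tau v(\tau,X^{[r]},m^{[\sigma]})\,dB_r+\frac12\int_\sigma^\tau\operatorname{tr}\nabla^2_\tau v(\tau,X^{[r]},m^{[\sigma]})\,dr.$$

*Law.* Let $N=(\tilde B_\tau-\tilde B_\sigma)/\sqrt{\tau-\sigma}$. Then $m^{[r]}$ is the law of $\eta^r=\tilde X^{[\sigma]}+\sqrt{r-\sigma}\,N1_\tau$. The definition of $D_\tau$ and Gaussian integration by parts give
$$\frac d{dr}v(\tau,X^{[\tau]},m^{[r]})=\frac{\tilde E[D_\tau v(\tau,X^{[\tau]},m^{[r]};\eta^r)\cdot N]}{2\sqrt{r-\sigma}}=\frac12\tilde E\operatorname{tr}\nabla^x_\tau D_\tau v(\tau,X^{[\tau]},m^{[r]};\tilde X^{[r]}).$$
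Replacing $m^{[\sigma]}$ by $m^{[\tau]}$ adds the integral of this expression over $[\sigma,\tau]$.

Sum over the grid and let the mesh tend to zero. By uniform continuity of Brownian paths, the arguments of each integrand converge to $(r,X_{\wedge r},m_{\wedge r},\tilde X_{\wedge r})$. Also $\|X^{[r]}\|\le\|X\|$ and $\|\tilde X^{[r]}\|\le\|\tilde X\|$. So the integrands are dominated by the square-integrable variable $C(1+\|X\|+\|\tilde X\|)^k$. Dominated convergence and Itô's isometry finish the proof. ∎

## 7. Proof of the theorem

Define
$$u(t,\omega,\mu)=w(t,\omega,\mu^t).$$
This function is non-anticipative, has linear growth, and equals $\Phi$ at time $T$. We identify it with $Y_t^\omega$ in the last step.

**Derivatives in the path and the law.** For $\tau\le t$, adding $\xi1_\tau$ to $\eta$ adds $\xi1_\tau$ to $X^{t,\eta}$. Taking the Brownian motion independent of $(\eta,\xi)$, we get from Lemma 4
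$$D_\tau u(t,\omega,\mu;x)=E\,D_\tau w(t,\omega,\mu^t;X^{t,x}).$$
The derivative $\nabla^x_\tau$ passes under this expectation. The derivatives of $u$ in $\omega$ are those of $w$. The maps $(t,\mu)\mapsto\mu^t$ and $(t,x)\mapsto X^{t,x}$ are continuous. So Lemmas 3 and 4 give all the bounds and continuity statements of the theorem. By coupling, $\mathcal A_\tau u(t,\omega,\mu)$ is also bounded and continuous.

**The time derivative and the equation.** Fix $t<T$, and take $\omega$ and $\mu$ stopped at $t$. Let $m=\mu^t$, $X=X^{t,\omega}$ and $(Y,Z)=U^{t,\omega,m}$. For $s\ge t$ we have $m^s=m$, because $m$ already has independent Brownian increments after $s$. Lemma 2 therefore gives
$$Y_s=u(s,X,m),\qquad \nu^m_t=\mathcal L(u(t,\eta,\mu))\quad(\eta\sim\mu).$$

Fix $s=t+h\le T$. The function $v(r,\omega',\mu')=u(s,\omega'_{\wedge r},\mu'_{\wedge r})$ has zero time derivative. Its other derivatives at time $r$ are those of $u(s,\cdot)$ with $\tau=r$, evaluated at arguments stopped at $r$. Hence $v\in\mathscr C$ on $[0,s]$, with $k=1$. Lemma 5 gives
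$$Y_s-u(s,\omega,\mu)=\int_t^s\alpha_r\,dr+\int_t^s\beta_r\,dB_r,\qquad(\alpha_r,\beta_r)=(\mathcal A_ru,\nabla_ru)(s,X_{\wedge r},m_{\wedge r}).$$
Subtracting this from the BSDE for $Y$ yields
$$u(s,\omega,\mu)-u(t,\omega,\mu)=-\int_t^s\big(\alpha_r+f(\Theta_r)\big)dr+\int_t^s(Z_r-\beta_r)\,dB_r.\tag{11}$$
As $h\downarrow0$, the bounded variables $(\alpha_r,\beta_r)$ converge in $L^2$ to $(\mathcal A_tu,\nabla_tu)(t,\omega,\mu)$, uniformly in $r\in[t,s]$.

The left side of (11) is deterministic, so the two integrals have the same **variance**. Since $f(\Theta)\in L^2(P\otimes dr)$ does not depend on $h$,
$$E\int_t^s|Z_r-\beta_r|^2dr\le h\,E\int_t^s|\alpha_r+f(\Theta_r)|^2dr=o(h).$$
Consequently $h^{-1}E\int_t^s|Z_r-\nabla_tu(t,\omega,\mu)|\,dr\to0$.

Now take the **mean** of (11) and divide by $h$. The function $f$ is Lipschitz in $z$, and its other arguments are right-continuous at $r=t$. We obtain
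$$\partial_tu=-\mathcal A_tu-f(t,\omega,u,\nabla_tu,\mu,\nu_t^m),$$
which is (1).

The law $\nu_t^m=\mathcal L(u(t,\eta,\mu))$ is continuous in $(t,\mu)$. This follows by coupling, since $u$ is continuous with linear growth. So the right side of the last equation is continuous up to $T$, with linear growth. Thus $u\in\mathscr C$ with $k=1$.

**Identification and uniqueness.** System (2) has at most one square-integrable solution. Indeed, for two solutions with $\chi=\eta$, estimate (3) on $[s,T]$ gives
$$\|Y_s-Y'_s\|_{L^2}\le C\int_s^T\|Y_r-Y'_r\|_{L^2}\,dr.$$
By Gronwall's lemma the laws $\mathcal L(Y^\eta_r)$ are determined. Both equations in (2) are then ordinary BSDEs.

By Lemma 5 and (1), the pair $(u,\nabla_su)(s,X^{t,\chi},\mu^t)$ solves (2) for $\chi=\eta$ and for $\chi=\omega$. Hence $u(t,\omega,\mu)=Y_t^\omega$.

Let $v$ be any classical solution. The same argument applies to $v$ when $\omega$ is continuous and $\mu$ is carried by a bounded set of continuous paths, since all moments are then finite. It gives $v(t,\omega,\mu)=Y^\omega_t=u(t,\omega,\mu)$. By truncation, such laws are dense among the laws in $\mathcal P$ carried by continuous paths. Continuity of $u$ and $v$ completes the proof. ∎

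## 8. A remark on variable coefficients

Theorem 3.15 of [TZ] concerns a different equation, with no law variable and with coefficients $b(\omega_{\wedge t})$ and $\sigma(\omega_{\wedge t})$. It asserts that a classical solution exists under their assumption (A3), which requires neither differentiability of the coefficients nor ellipticity. Here is a counterexample.

Take $d=T=1$, $\sigma=f=0$, $\Phi(\omega)=\omega(1)$ and $b(\omega)=\int_0^1\omega(r)^+dr$. These data satisfy (A3), and $b$ has the form of their Example 3.10. Suppose that $u$ is a classical solution of
$$\partial_tu+b(\omega_{\wedge t})\nabla_tu=0,\qquad u(1,\cdot)=\Phi.$$
Along a Lipschitz path $\gamma$, the discretisation of §6 gives the chain rule $du(r,\gamma)=(\partial_tu+\dot\gamma\,\nabla_ru)\,dr$.

Fix $t<1$ and a small $a\ne0$, and put $s=t+a^2$. Let $\gamma$ vanish on $[0,t]$, go linearly from $0$ to $a$ on $[t,s]$, and solve $\dot\gamma(r)=b(\gamma_{\wedge r})$ on $[s,1]$. The chain rule on the last two intervals gives
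$$\gamma(1)=u(s,\gamma)=u(t,0)+a\nabla_tu(t,0)+o(a).$$
For $a<0$ we have $\gamma(1)=a$, which forces $u(t,0)=0$ and $\nabla_tu(t,0)=1$. For $a>0$ we have $\gamma(1)\ge a+a(1-s)^2$, which forces $\nabla_tu(t,0)\ge1+(1-t)^2$. This is a contradiction, so that statement needs additional hypotheses. The theorem proved above is unaffected.
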